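\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fl}{Fl}
\numberwithin{equation}{section}

\title[Degeneracy classes on families of nodal curves]{Universal degeneracy classes for vector bundles on families of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle on a family of nodal curves determines closed subsets of the base, over which it is a limit of bundles of given Harder--Narasimhan type on smooth curves. In genus zero, these extend splitting loci across the singular fibers. We characterize these loci by the existence of flags of subsheaves. When they have the expected codimension, we prove that their classes are tautological and give a closed formula for them as a finite sum over graphs. The results hold for every genus, rank and Harder--Narasimhan type.
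\end{abstract}

\maketitle

\section{Introduction}

H.~Larson \cite{L} showed that the classes of the splitting loci of a vector bundle on a $\pp^1$ bundle are given by universal formulas, and found an inductive procedure to compute them. These formulas have been applied to the Brill--Noether theory of $k$-gonal curves \cite{L2} and to Chow rings of moduli spaces of curves \cite{CL}. To count curves, however, one needs a complete family, and complete families usually have singular members. This paper finds the degeneracy classes for families of nodal curves of any genus. We work over $\cc$, and Chow groups have rational coefficients.

Let $B$ be a smooth quasi-projective variety, and let $\pi: C \to B$ be a flat projective family of connected nodal curves of arithmetic genus $g$. Fix a very ample line bundle $\O(1)$ on $C$. Let $E$ be a vector bundle of rank $r$ on $C$. A \textit{type} for $E$ is a sequence of ranks and degrees
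\[\mu = ((r_1,d_1),\ldots,(r_\ell,d_\ell)), \qquad d_1/r_1 > \cdots > d_\ell/r_\ell, \qquad \ell \geq 2,\]
adding up to the rank and relative degree of $E$. When $g=0$ we require the slopes $d_i/r_i$ to be integers, so that $\mu$ is a splitting type. Put
\[a_i = r_1+\cdots+r_i, \qquad D_i = d_1+\cdots+d_i.\]
The \textit{stratum} of type $\mu$ is
\[\Sigma_\mu(E) := \{b \in B : C_b \text{ is smooth and } E|_{C_b} \text{ has Harder--Narasimhan type } \mu\},\]
and its \textit{expected codimension} is
\[u(\mu) := \sum_{i<j} \big(r_jd_i - r_id_j + r_ir_j(g-1)\big).\]
Here are some families to keep in mind.
\begin{enumerate}
\item A vector bundle on a projective variety pulls back to the universal curve over a space of stable maps. The strata parametrize jumping curves. Ran \cite{R} counted jumping rational curves in projective space when they form a divisor, and Coskun \cite{C1,C2} treated tautological bundles on Grassmannians and flag varieties.
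\item The Tschirnhausen bundle of a family of covers of $\pp^1$ has the Maroni loci as its strata. Over a space of admissible covers, the target $\pp^1$ degenerates to a tree.
\item For $g>0$ and a constant family, one obtains the strata of Shatz and Atiyah--Bott \cite{AB}.
\end{enumerate}

On singular fibers, the rank conditions used for $\pp^1$ bundles give the wrong answer.

\begin{Example}
Suppose $g=0$ and $E$ has rank $2$ and degree $-2$. A smooth fiber is unbalanced exactly when $h^0(E|_{C_b}) \neq 0$, and this condition has expected class $-c_1(R\pi_*E)$. Now let $C_b$ have two components, and let $E|_{C_b} = L^{\oplus 2}$ with $L$ of bidegree $(2,-3)$. Then $h^0(E|_{C_b}) = 4$, although every smoothing of this bundle is balanced. The determinantal locus can therefore contain whole boundary divisors that are unrelated to the jumping curves.
\end{Example}

The correct condition is the following. A \textit{$\mu$-flag} in a vector bundle on a nodal curve is a chain of subsheaves $S_1 \subset \cdots \subset S_{\ell-1}$ such that $S_i$ has rank $a_i$ on every component and
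\[\chi(S_i) \geq D_i + a_i(1-g).\]

\begin{theorem} \label{limits}
Let $E_0$ be a vector bundle on a connected projective nodal curve $C_0$, and let $\mu$ be a type for $E_0$. Then $(C_0,E_0)$ is a limit of bundles of Harder--Narasimhan type $\mu$ on smooth curves if and only if $E_0$ has a $\mu$-flag.
\end{theorem}

We accordingly define the \textit{degeneracy locus}
\[\Sb_\mu(E) := \{b \in B : E|_{C_b} \text{ has a $\mu$-flag}\}.\]
It is closed, and Section \ref{univ} gives it a scheme structure. At a point of $\Sigma_\mu(E)$, the tangent space consists of the directions along which the Harder--Narasimhan filtration extends.

Our formula uses the \textit{tautological classes} of a bundle on $C$. These are the boundary strata of the family, decorated with $\psi$ classes, Chern classes of the bundle at the nodes, and twisted $\kappa$ classes (see Section \ref{grass}).

\begin{theorem} \label{main}
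Suppose that $\Sigma_\mu(E)$ has codimension $u(\mu)$ in $B$, and that $\Sb_\mu(E) \smallsetminus \Sigma_\mu(E)$ has larger codimension. Fix $N > r+\dim B$ and then a sufficiently large $m$. Then $[\Sb_\mu(E)] \in A^*(B)$ is a linear combination of tautological classes of $E(-m)$, with coefficients depending only on $g$, $N$ and the type obtained by twisting $\mu$ by $\O(-m)$. It is the codimension $u(\mu)$ part of the finite sum \eqref{formula}.
\end{theorem}

\begin{remark}
Without any hypothesis on codimensions, the formula gives a class supported on $\Sb_\mu(E)$. If this class is non-zero, then some fiber has a $\mu$-flag.
\end{remark}

\begin{remark}
The theorem also holds when $B$ is a smooth stack of stable maps and $E$ is pulled back from the target, for example for rational curves in a homogeneous variety. There, integrals of tautological classes reduce to descendant Gromov--Witten invariants by the splitting axiom. Thus \eqref{formula} expresses counts of jumping curves of any splitting type in terms of the Chern classes of the bundle and the Gromov--Witten invariants of the target. For rational curves and the tangent bundle of $\pp^n$, or a tautological bundle on a Grassmannian, the hypothesis on codimensions always holds by Lemma \ref{res}.
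\end{remark}

Several ideas in the proof come from earlier work. Coskun \cite{C2} studied jumping curves as curves in flag varieties, and Campbell \cite{Ca} used stable maps to resolve Drinfeld's compactification over a fixed smooth curve. For such a curve, closures of strata are described by flags of subsheaves (see \cite{Sc}, and \cite{Lin} for $\pp^1$). In genus zero, Smith \cite{Sm} gave a cohomological criterion for the limits in Theorem \ref{limits}, and we borrow his device of inserting rational curves at nodes. Iritani--Koto \cite{IK} studied a non-split projective bundle in genus zero by viewing it as a zero locus in a trivial one. Fan \cite{Fa} proved in all genera that the Gromov--Witten invariants of a projective bundle are determined by the base and the Chern classes. Maulik--Ranganathan \cite{MR} proved that the Gromov--Witten classes of the universal split $\pp^1$ bundle are tautological.

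The description as a zero locus ordinarily computes classes only in genus zero, because it needs an $H^1$ to vanish. Our main observation is that degeneracy loci are unchanged by twisting $E$, and that a suitable twist gives the needed vanishing in every genus (Lemmas \ref{embed} and \ref{euler}). We do not obtain integral formulas or treat positive characteristic, both of which \cite{L} does for $\pp^1$ bundles.

Section \ref{flags} compares flags of subsheaves with flags of subbundles on larger curves. Section \ref{grass} reduces to a universal family of maps to a Grassmannian. In Section \ref{univ} we resolve the universal degeneracy locus and prove Theorem \ref{limits}. Section \ref{sum} states the formula, proves Theorem \ref{main}, and works out an example.

\section{Flags on nodal curves} \label{flags}

In this section $C$ is a single nodal curve. An \textit{enlargement} of $C$ is a map $\rho: C' \to C$ from a connected nodal curve of the same genus, which contracts some trees of rational curves and is an isomorphism elsewhere. It satisfies $R\rho_*\O_{C'} = \O_C$.

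We need some notation for flag varieties. Given a basis $e_1,e_2,\ldots$ of a vector space, a \textit{label} is a function $w$ from the indices to $\{1,\ldots,\ell\}$ that takes the value $i$ exactly $r_i$ times for each $i<\ell$. It determines the flag with $S_i = \langle e_p : w(p) \leq i\rangle$. Suppose $w(j)<w(k)$. Replacing $e_j$ by a varying line in $\langle e_j,e_k\rangle$ gives a \textit{coordinate line} in the flag variety. It joins $w$ to the label obtained by exchanging $w(j)$ and $w(k)$. On this line,
\begin{equation} \label{line}
\deg S_i = \begin{cases} -1 & \text{if } w(j) \leq i < w(k), \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
The next lemma is well known, and we include a proof for convenience.

\begin{Lemma} \label{chain}
Two flags $F_\bullet$ and $F'_\bullet$ are joined by a chain of rational curves on which $S_i$ has total degree $\dim(F_i \cap F_i') - a_i$ for every $i$.
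\end{Lemma}
\begin{proof}
Choose a basis in which the flags have labels $w$ and $w'$. Then
\[a_i - \dim (F_i\cap F_i') = \#\{p : w(p) \leq i < w'(p)\}.\]
Call $p$ rising if $w(p)<w'(p)$ and falling if $w(p)>w'(p)$. The fibers of $w$ and $w'$ have equal sizes. So if $p$ is rising or falling, there is a rising or falling $q$ with $w(q) = w'(p)$.

Suppose $w \neq w'$, and choose a falling $k$ with $w(k)$ minimal. There is then a rising $q$ with $w(q) = w'(k)$. Among the rising $j$ with $w(j)<w(k)$, choose one with $w(j)$ maximal. If $w'(j)<w(k)$, there would be a rising $q$ with $w(q) = w'(j)$, contrary to this choice. Hence
\[w'(k) \leq w(j) < w(k) \leq w'(j).\]
Exchanging $w(j)$ and $w(k)$ therefore lowers the count above by one for $w(j) \leq i<w(k)$, and leaves it unchanged for the other $i$. We conclude by \eqref{line} and induction.
\end{proof}

\begin{Lemma} \label{enlarge}
A bundle $E$ on $C$ has a $\mu$-flag if and only if, for some enlargement $\rho$, the bundle $\rho^*E$ has a flag of subbundles of ranks $a_i$ and total degrees $D_i$.
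\end{Lemma}
\begin{proof}
Given such subbundles $S_i'$, the sheaves $\rho_*S_i' \subset E$ have rank $a_i$ on each component. Since $R^1\rho_*S_i'$ has finite length,
\[\chi(\rho_*S_i') \geq \chi(S_i') = D_i+a_i(1-g).\]

Conversely, let $S_\bullet$ be a $\mu$-flag, and let $\nu$ be the normalization map of $C$. Let $F_i \subset \nu^*E$ be the subbundle that agrees generically with $S_i$. Write $x',x''$ for the points above a node $x$. Taking differences of values gives an exact sequence
\[0 \to E \cap \nu_*F_i \to \nu_*F_i \to \bigoplus_x \big(F_i|_{x'} + F_i|_{x''}\big) \to 0.\]
The sheaf $S_i$ has finite colength in the first term, so
\[D_i \leq \chi(S_i) - a_i(1-g) \leq \deg F_i + \sum_x \big(\dim (F_i|_{x'} \cap F_i|_{x''}) - a_i\big).\]
At each node where the two flags differ, insert the chain of Lemma \ref{chain} in the flag variety of $E|_x$. This produces subbundles on an enlargement, with degrees equal to the right-hand side. By \eqref{line}, attaching a suitable coordinate line at a smooth point lowers the $i$th degree by one and preserves the others. Doing so repeatedly makes the degrees equal to $D_i$.
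\end{proof}

\begin{Example}[Plane rational curves, continued in Example \ref{plane2}] \label{plane}
Let $f:\pp^1 \to \pp^2$ have degree $n \geq 3$, and let $E = f^*(\Omega_{\pp^2}(1)) \subset \O^{\oplus 3}$. A subbundle $\O(-1) \subset E$ is a linear syzygy among the three coordinates of $f$. After a change of coordinates, it says that two of them have a common factor of degree $n-1$. So the type
\[\mu = ((1,-1),(1,1-n)), \qquad u(\mu) = n-3,\]
corresponds to curves with a point of multiplicity $n-1$. Counting them requires the class of $\Sb_\mu$ on all of $\Mb_{0,0}(\pp^2,n)$, where the universal curve has reducible fibers.
\end{Example}

\section{Stable maps to Grassmannians} \label{grass}

Let $G = G(r,N)$, with tautological sequence
\[0 \to E \to \O^{\oplus N} \to Q \to 0.\]
We use the same letters for pullbacks of these bundles. For $\delta>0$, let $U \subset \Mb_{g,0}(G,\delta)$ be the open substack of stable maps $C \to G$ with
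\begin{equation} \label{van}
H^1(C,E^\vee) = 0 \qquad \text{and} \qquad H^1(C,Q) = 0.
\end{equation}
When $g=0$ these conditions always hold.

We will use the following standard fact: where $H^1$ of the pulled-back tangent bundle vanishes, a stack of stable maps is smooth over the stack $\mathfrak{M}_g$ of prestable curves. In particular, it is smooth there of the expected dimension, and maps with smooth domain are dense. This applies to $U$, because $T_G = E^\vee \otimes Q$ is a quotient of $Q^{\oplus N}$.

After a twist, every family is pulled back from $U$.

\begin{Lemma} \label{embed}
Let $E$ be a bundle of rank $r$ on $C \to B$, and let $N > r+\dim B$. For all large $m$, there are $\delta$ and a morphism $\varphi: B \to U$ along which the universal curve and subbundle pull back to $C$ and $E(-m)$.
\end{Lemma}
\begin{proof}
Choose $m_0$ so that $E^\vee(m_0)$ is globally generated. Take
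\[m > m_0+\dim B+gN,\]
large enough that $E^\vee(m)$ has no $H^1$ on any fiber. Fix finite sets of generating sections for $E^\vee(m_0)$ and $\O(1)$. Their products span a finite-dimensional space $A \subset H^0(C,E^\vee(m))$ that generates $E^\vee(m)$. On any component $Z$ of any fiber, two of the sections of $\O(1)$ have non-constant ratio. So the restriction of $A$ to $Z$ has dimension at least $m-m_0+1$.

Let $(v_1,\ldots,v_N) \in A^N$ be general. Since $N \geq r+\dim C$, these sections generate $E^\vee(m)$. They exhibit $E(-m)$ as a subbundle of $\O^{\oplus N}$, with some quotient $Q$. The resulting map $C \to G$ contracts no component of a fiber, so it is a family of stable maps.

By Serre duality, $H^1(C_b,Q)$ is dual to the kernel of
\[H^0(\omega_{C_b})^{\oplus N} \to H^0(\omega_{C_b} \otimes E^\vee(m)), \qquad (\eta_1,\ldots,\eta_N) \mapsto \sum \eta_iv_i.\]
The pairs consisting of a point $b$ and a non-zero tuple $(\eta_i)$, up to scale, form a variety of dimension at most $\dim B+gN-1$. For each pair, some $\eta_i$ is non-zero on some component $Z$. The equation $\sum \eta_iv_i = 0$ therefore imposes at least $m-m_0+1$ linear conditions on $A^N$. This exceeds $\dim B+gN-1$, so a general $(v_i)$ satisfies none of these equations. Thus $H^1(C_b,Q) = 0$ for every $b$.
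\end{proof}

The proof uses only that $E^\vee(m_0)$ and $\O(1)$ are generated by finitely many global sections, and that $\O(1)$ is ample on fibers. It therefore applies to a stack of stable maps, with $E$ pulled back from the target and $\O(1)$ from the projective coarse space of the universal curve.

Twisting by a line bundle $L$ adds $a_i\deg L$ to both $\chi(S_i)$ and $D_i$. So the loci for $E$ and $\mu$ equal those for $E(-m)$ and the twisted type. From now on we replace $E$ by $E(-m)$, and we set $\delta = -(d_1+\cdots+d_\ell)$.

We end this section by recalling the tautological classes. A dual graph determines a finite gluing map $\prod_v \mathfrak{M}_{g_v,\val(v)} \to \mathfrak{M}_g$. Pulling it back to $B$ gives a stratum with a Gysin class, and a family of curves $\pi_v$ for each vertex. Multiply this class by a monomial in
\begin{itemize}
\item the classes $\psi_h$ at the half-edges,
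\item the Chern classes of $E$ at the nodes, and
\item the push forwards along $\pi_v$ of monomials in $c_1(\omega_{\pi_v})$ and the Chern classes of $E$,
\end{itemize}
and push forward to $B$. The classes obtained in this way span the \textit{tautological classes} of $E$ (see \cite{B,BS}). They depend only on $C \to B$ and $E$, and they are compatible with $\varphi^*$.

With marked points, one also allows $\psi$ classes and Chern classes at the markings. On spaces of stable maps, push forward along gluing and forgetful maps takes these classes to combinations of such classes by universal rules \cite{B}. By Grothendieck--Riemann--Roch, the Chern classes of $R\pi_*Q$ and of the Hodge bundle $\mathbb{E}$ are also universal combinations of them.

\section{The universal degeneracy locus} \label{univ}

Write $\Sigma_\mu \subset \Sb_\mu \subset U$ for the loci of the universal subbundle. Let
\[Y = \Fl(a_1,\ldots,a_{\ell-1},r;N)\]
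be the variety of flags $S_1 \subset \cdots \subset S_{\ell-1} \subset E \subset \cc^N$. Consider the genus $g$ stable maps to $Y$ with $\deg S_i = D_i$ and $\deg E = -\delta$. Projecting to $G$ and stabilizing is a proper morphism to $\Mb_{g,0}(G,\delta)$. Let
\[p: M \to U\]
be its restriction over $U$. Stabilization is an enlargement, so \eqref{van} also holds on the domain of every map in $M$.

\begin{Lemma} \label{res}
The stack $M$ is smooth of dimension $\dim U-u(\mu)$, and $p(M) = \Sb_\mu$. The stratum $\Sigma_\mu$ is open and dense in $\Sb_\mu$, and $p$ maps a dense open substack of $M$ isomorphically onto it. In particular, $\Sigma_\mu$ is smooth of codimension $u(\mu)$ and
\[p_*[M] = [\Sb_\mu].\]
\end{Lemma}
\begin{proof}
The equality $p(M) = \Sb_\mu$ follows from Lemma \ref{enlarge}. The bundle $T_Y$ is a quotient of $\Hom(E,\O^{\oplus N})$, so $H^1(T_Y) = 0$ at every point of $M$. Thus $M$ is smooth of the expected dimension, and smooth domains are dense. Put $S_0 = 0$ and $S_\ell = E$. The relative tangent bundle $T_{Y/G}$ has a filtration with quotients
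\[\Hom(S_i/S_{i-1},S_j/S_{j-1}), \qquad i<j.\]
By Riemann--Roch, $\chi(T_{Y/G}) = -u(\mu)$, which gives the dimension.

Let $M^\circ \subset M$ be the open substack where the domain is smooth and every $S_i/S_{i-1}$ is semistable. To see that it is dense, start from a point with smooth domain. The stack of bundles of rank $r_i$ and degree $d_i$ on that curve is irreducible and contains semistable bundles. (In genus zero this uses that $d_i/r_i$ is an integer.) So we can deform all the $S_i/S_{i-1}$ to semistable bundles over an affine curve. The successive extension classes lift, because formation of $H^1$ on a curve commutes with base change. The inclusion $E \subset \O^{\oplus N}$ lifts near the given point, because $H^1(E^\vee) = 0$. Hence the point lies in the closure of $M^\circ$.

On $M^\circ$ the flag is the Harder--Narasimhan filtration, so $p(M^\circ) \subset \Sigma_\mu$. Conversely, consider a point of $M$ above a point $C \to G$ of $\Sigma_\mu$. Its domain is $C$ with trees attached. Each $S_i$ has non-positive degree on every component of these trees, so $\deg S_i|_C \geq D_i$. But a subsheaf of $E$ of rank $a_i$ has degree at most $D_i$, with equality only for the $i$th term of the Harder--Narasimhan filtration. So $S_\bullet|_C$ is that filtration, and the map is constant on each tree. By stability, there are no trees.

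It follows that $p^{-1}(\Sigma_\mu) = M^\circ$, and that $M^\circ \to \Sigma_\mu$ is bijective on points and on automorphism groups. Also $\Sb_\mu \smallsetminus \Sigma_\mu = p(M \smallsetminus M^\circ)$ is closed. At a point of $M^\circ$, the kernel of $dp$ is $H^0(T_{Y/G})$. This vanishes, because the $S_i/S_{i-1}$ are semistable of decreasing slopes. So $M^\circ$ is embedded as a closed substack of $U \smallsetminus p(M \smallsetminus M^\circ)$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Suppose $E_0$ has a $\mu$-flag. By Lemma \ref{embed} with $B$ a point, a twist of $(C_0,E_0)$ is a point of $\Sb_\mu \subset U$. By Lemma \ref{res}, it lies in the closure of $\Sigma_\mu$, so it is the special fiber of a one-parameter family with general member in $\Sigma_\mu$. After an \'etale base change, the twisting line bundle extends over this family, and we may undo the twist.

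Conversely, given a degeneration over a discrete valuation ring, take the flat limit of the Harder--Narasimhan filtration of the generic fiber. Flat limits preserve inclusions, Euler characteristics, and the rank at each generic point of the special fiber. So the limit is a $\mu$-flag.
\end{proof}

For a family over $B$, we give $\Sb_\mu(E)$ the scheme structure $\varphi^{-1}(\Sb_\mu)$, where $\Sb_\mu$ is reduced. By Lemma \ref{res}, its open subscheme $\Sigma_\mu(E) = B \times_U M^\circ$ parametrizes Harder--Narasimhan filtrations in families. This is Nitsure's scheme structure \cite{N}. It does not depend on $\varphi$, and it has the tangent spaces described in the introduction. Under the hypothesis of Theorem \ref{main}, it determines the cycle $[\Sb_\mu(E)]$.

\section{The formula} \label{sum}

It remains to compute $p_*[M]$. The bundle $Y \to G$ has no fiberwise torus action, so we first replace it by a trivial bundle. Let
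\[X = \Fl(a_1,\ldots,a_{\ell-1};N), \qquad \mathcal{V} = \Hom(S_{\ell-1},Q) \ \text{ on } G \times X.\]
The composition $S_{\ell-1} \to \O^{\oplus N} \to Q$ is a section of $\mathcal{V}$ that vanishes transversely along $Y$. Let $q: W \to U$ be defined like $p: M \to U$, with $G \times X$ in place of $Y$. In general $W$ is singular and not of the expected dimension. We write $\pi$ for its universal curve.

\begin{Lemma} \label{euler}
The sheaf $V = \pi_*\mathcal{V}$ is a vector bundle on $W$, and
\[[\Sb_\mu] = q_*\big(c_{top}(V) \cap [W]^{vir}\big).\]
\end{Lemma}
\begin{proof}
The bundle $\mathcal{V}$ is a quotient of $Q^{\oplus N}$. By \eqref{van}, $H^1(\mathcal{V}) = 0$ at every point of $W$. So $V$ is a vector bundle whose formation commutes with base change, and $M$ is the zero locus of the induced section $\sigma$.

At a point of $M$, consider the pullback of
\[0 \to T_Y \to T_{G \times X} \to \mathcal{V} \to 0.\]
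Both outer terms have no $H^1$, so neither does the middle one. Hence $W$ is smooth of the expected dimension near $M$, and there $[W]^{vir}$ is the fundamental class. Moreover, $H^0(T_{G\times X}) \to H^0(\mathcal{V})$ is surjective, so $\sigma$ is transverse. The localized top Chern class \cite[\S 14.1]{Fu} can be computed on any open neighborhood of the zero locus. Therefore $c_{top}(V) \cap [W]^{vir} = [M]$. Now apply Lemma \ref{res}.
\end{proof}

Let $T = (\cc^*)^N$ act on $X$, with $e_j^\vee$ of weight $z_j$, and let it act \textit{trivially} on $G$ and $Q$. The section $\sigma$ is not invariant. However, the bundle $V$ is equivariant and the map $q$ is invariant, and this is all that localization requires.

The fixed points of $X$ are the labels $w$, and the one-dimensional orbit closures are the coordinate lines. Put
\[I(w) = \{j : w(j)<\ell\}, \qquad R(w) = \{(j,k) : w(j)<w(k)\}.\]
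At $w$, the weights of $S_{\ell-1}^\vee$ are $z_j$ for $j \in I(w)$, and those of $T_X$ are $z_j-z_k$ for $(j,k) \in R(w)$.

\subsection*{Graphs}
We sum over connected graphs $\Gamma$ with the following data. Each vertex $v$ has a label $w_v$, a genus $g_v \geq 0$ and a degree $\delta_v \geq 0$. Each edge $e$ has a degree $n_e \geq 1$, and the labels of its two ends are joined by a coordinate line $L_e$. We require
\[\sum_v g_v+h^1(\Gamma) = g, \qquad \sum_v \delta_v = \delta, \qquad \sum_e n_e\deg (S_i|_{L_e}) = D_i \quad (i<\ell).\]
By \eqref{line}, there are finitely many such graphs. If $h$ is the half of $e$ at $v$, and $L_e$ corresponds to $(j,k) \in R(w_v)$, put
\[\omega_h = (z_j-z_k)/n_e.\]

Call $v$ \textit{unstable} if $g_v = \delta_v = 0$ and $\val(v) \leq 2$. For such a vertex, interpret $\Mb_{g_v,\val(v)}(G,\delta_v)$ as $G$, with its universal curve $\pi_v$ the identity map. Inside
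\[\prod_v \Mb_{g_v,\val(v)}(G,\delta_v),\]
impose that the evaluations at the two halves of each edge agree. This locus maps to $\Mb_{g,0}(G,\delta)$ by a gluing map followed by a forgetful map. Explicitly, we erase the unstable bivalent vertices, regard the unstable univalent ones as markings, glue along the remaining edges, and forget the markings. Let
\[q_\Gamma: M_\Gamma \to U\]
be the restriction of this map over $U$. On $M_\Gamma$, let $Q_h = Q_e$ be the pullback of $Q$ by evaluation at a half $h$ of $e$.

\subsection*{Contributions}
For a bundle $A$, write
\[A[x] = \sum_k c_k(A)\,x^{\rank A-k}.\]
A vertex $v$ with label $w$ contributes
\[\mathsf{V}_v = \prod_{j \in I(w)} \frac{(\pi_{v*}Q)[z_j]}{\prod_{h} Q_h[z_j]} \cdot \prod_{(j,k) \in R(w)} (z_j-z_k)^{\val(v)-1}\,\mathbb{E}_v^\vee[z_j-z_k] \cdot \prod_{h} \frac{1}{\omega_h-\psi_h},\]
where $h$ runs over the half-edges at $v$. If $v$ is unstable, the last product is replaced by $\omega_h$ when $\val(v) = 1$, and by $(\omega_h+\omega_{h'})^{-1}$ when $\val(v) = 2$. The latter makes sense because no two weights of $T_X$ at a fixed point are negative multiples of each other.

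For an edge $e$, choose one half $h$. Let $w$ be the label at that end, and let $(j,k) \in R(w)$ correspond to $L_e$. Put $\epsilon_j = n_e$, $\epsilon_k = -n_e$, and $\epsilon_a = 0$ for all other $a$. The edge contributes
\[\mathsf{E}_e = \frac{\displaystyle \prod_{a \in I(w)} \ \prod_{s=0}^{\epsilon_a} Q_e[z_a-s\omega_h]}{\displaystyle \prod_{(a,b) \in R(w)} \ \sideset{}{'}\prod_{s=0}^{\epsilon_a-\epsilon_b} (z_a-z_b-s\omega_h)}.\]
For $t<0$, the symbol $\prod_{s=0}^t$ means the reciprocal of $\prod_{s=t+1}^{-1}$. The prime omits the only zero factor, which has $(a,b) = (j,k)$ and $s = n_e$.

\begin{theorem} \label{thmsum}
The sum
\begin{equation} \label{formula}
\sum_\Gamma \frac{1}{|\Aut \Gamma| \prod_e n_e}\ q_{\Gamma*}\Big(\prod_v \mathsf{V}_v \prod_e \mathsf{E}_e\Big) \ \in\ A^*(U) \otimes \qq(z_1,\ldots,z_N)
\end{equation}
is a polynomial in $z_1,\ldots,z_N$. Its part of codimension $u(\mu)$ in $U$ is independent of the $z_j$ and equals $[\Sb_\mu]$.
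\end{theorem}
\begin{proof}
Since $q$ is proper and $T$ acts trivially on $U$, the equivariant class
\[q_*\big(c_{top}^T(V) \cap [W]^{vir}\big)\]
lies in $A^*(U)[z_1,\ldots,z_N]$. It is homogeneous of total degree $u(\mu)$. Its part of codimension $u(\mu)$ is therefore its value at $z=0$, which is $[\Sb_\mu]$ by Lemma \ref{euler}. We show that this equivariant class equals \eqref{formula}.

The virtual localization theorem \cite{GP} says that the virtual class of a space of stable maps to $G \times X$ is the sum, over the fixed loci $F$, of $[F]^{vir}/c_{top}^T(N_F^{vir})$. We restrict this identity to the invariant open substack $W$, and describe its terms as in \cite{K} and \cite[\S 4]{GP}.

Consider a fixed stable map. If a component is non-constant in $X$, then a finite cover of $T$ acts non-trivially on it. Such a component is constant in $G$, and it covers a coordinate line, totally ramified over the two ends. These components are the edges of a graph $\Gamma$. The vertices are the connected components of the preimage of $G \times X^T$. The fixed locus with graph $\Gamma$ is thus parametrized by $M_\Gamma$, up to automorphisms of the graph and of the covers. These account for the factor $|\Aut\Gamma|\prod_e n_e$.

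Let $C'$ be the domain of the map, with pieces $C_v$ and $C_e$. For an equivariant bundle $A$ on $C'$, we have an equality of virtual representations
\begin{equation} \label{norm}
\chi(C',A) = \sum_v \chi(C_v,A)+\sum_e \chi(C_e,A)-\sum_h A_h.
\end{equation}
The exact sequence behind \eqref{norm} shows that $H^1(C',T_X)$ has no zero weight, since $H^1(C_e,T_X) = 0$. Also $H^1(C',T_G) = 0$ by \eqref{van}. So the fixed loci are unobstructed, and their virtual classes are their fundamental classes. The bundle $T_G$ has trivial action and contributes nothing to $N^{vir}$.

Now apply \eqref{norm} to $\mathcal{V}$ in the numerator and to $T_X$ in the denominator. On $C_v$, the bundles $S_{\ell-1}$ and $T_X$ are constant. So the vertex and half-edge terms give the first two products in $\mathsf{V}_v$.

On $C_e$, the successive quotients of the universal flag split into line bundles $L_1,\ldots,L_N$, where $L_a^\vee$ has degree $\epsilon_a$ and weight $z_a$ at $h$. In equivariant $K$-theory,
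\[\mathcal{V} = \sum_{a \in I(w)} L_a^\vee \otimes Q_e, \qquad T_X = \sum_{(a,b) \in R(w)} L_a^\vee \otimes L_b.\]
A line bundle of degree $t \geq 0$ and weight $x$ at $h$ has $H^0$ with weights $x-s\omega_h$ for $0 \leq s \leq t$. If $t<0$, it has $H^1$ with weights $x-s\omega_h$ for $t<s<0$. This gives $\mathsf{E}_e$. The omitted zero weight belongs to the fixed part, where it cancels the rescaling of $C_e$.

What remains is the moving part of the deformations and automorphisms of $C'$. Smoothing the node at a half-edge of a stable vertex has Euler class $\omega_h-\psi_h$. Smoothing the node at an unstable bivalent vertex has Euler class $\omega_h+\omega_{h'}$. At an unstable univalent vertex, there is an infinitesimal automorphism of weight $\omega_h$. These give the last product in $\mathsf{V}_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\varphi: B \to U$ by Lemma \ref{embed}. Since $U$ is smooth, $\varphi^*[\Sb_\mu]$ is represented by a cycle on $\Sb_\mu(E)$. Under our hypothesis, every component of $\Sb_\mu(E)$ of codimension $u(\mu)$ has its generic point in $\Sigma_\mu(E)$. Near such a point, $\Sb_\mu(E)$ is the preimage of a smooth substack of the same codimension, so it is a local complete intersection in $B$. By \cite[Prop.~7.1]{Fu},
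\[\varphi^*[\Sb_\mu] = [\Sb_\mu(E)].\]

Each factor in \eqref{formula} expands as a series in $\psi$ classes and the Chern classes of $Q_h$, $\pi_{v*}Q$ and $\mathbb{E}_v$. We have $c(Q) = 1/c(E)$, and $R^1\pi_{v*}Q = 0$ by \eqref{van}. Each $q_\Gamma$ is a gluing map followed by a forgetful map. By the rules recalled in Section \ref{grass}, the codimension $u(\mu)$ part of \eqref{formula} is therefore a combination of tautological classes. We may evaluate it at any fixed rational point $z$ at which no denominator vanishes. The coefficients are then rational numbers depending only on $g$, $N$ and $\mu$. Pulling back by $\varphi$ gives the same combination on $B$.
\end{proof}

\begin{Example}[Plane rational curves, continuing Example \ref{plane}] \label{plane2}
Take $g=0$, $N=3$ and $G = G(2,3) = \pp^2$, so that $Q = \O(1)$ and $U = \Mb_{0,0}(\pp^2,n)$. Let $\mu = ((1,-1),(1,1-n))$. On the universal curve, put $h = c_1(Q)$ and $\psi = c_1(\omega_\pi)$. On $U$, put
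\[f_k = c_k(\pi_*Q), \qquad \eta_k = \pi_*(h\psi^k), \qquad \kappa_k = \pi_*(\psi^{k+1}).\]
For positive $n'+n'' = n$, let
\[\xi: \Mb_{0,1}(\pp^2,n') \times_{\pp^2} \Mb_{0,1}(\pp^2,n'') \to U\]
be the gluing map. We mark objects on its two factors with one and two primes.

Since $D_1 = -1$, every graph has a single edge, of degree one. Either one end is unstable and $M_\Gamma$ is the universal curve, or $q_\Gamma$ is one of the maps $\xi$. With $P_i = \prod_{k \neq i}(z_i-z_k)$, the sum \eqref{formula} becomes $\sum_{i \neq j} K(z_i,z_j)/(P_iP_j)$, where
\[K(x,y) = (\pi_*Q)[x]\cdot \pi_*\frac{(y+h)(y-x)}{x-y-\psi}+\frac12\sum_{n'+n''=n} \xi_*\frac{(\pi'_*Q)[x]\cdot(\pi''_*Q)[y]}{(x-y-\psi')(y-x-\psi'')}.\]

Let $H(x,y)$ be the codimension $n-3$ part of $K(x,y)+K(y,x)$. It is homogeneous of degree $4$, with poles at most along $x=y$. In the sum $\sum_{i<j} H(z_i,z_j)/(P_iP_j)$, the terms $(1,3)$ and $(2,3)$ together have no pole along $z_1 = z_2$. By Theorem \ref{thmsum}, neither does the term $(1,2)$. So $H$ is a polynomial divisible by $(x-y)^2$. The sum $\sum_i z_i^k/P_i$ is $0$ for $k=0,1$ and is $1$ for $k=2$. Hence $[\Sb_\mu]$ is half the coefficient of $x^2y^2$ in $H$. Expanding in powers of $y/x$ gives, for every $n \geq 3$,
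\begin{align*}
[\Sb_\mu] = &-\frac12\sum_{k=0}^{n-3} f_{n-3-k}\left(\binom{k+1}{2}\eta_k+(k+1)\kappa_k\right) \\
&-\frac12\sum_{n'+n''=n} \xi_* \sum_{j=0}^2 \sum_{s,t \geq 0} \binom{s+t+3-j}{2-j}(\psi')^s(-\psi'')^t f'_{n'+j-s-t-5}\,f''_{n''+1-j}.
\end{align*}

For $n=3$, this is $-\kappa_0/2 = 1$, as it should be, since every rational cubic is singular. For $n=4$, let $\mathcal{H} = \pi_*(h^2)$, and let $\Delta_i$ be the boundary divisor of curves with components of degrees $i$ and $4-i$. We have the relations (see \cite{P})
\[2f_1 = \mathcal{H}-\eta_1, \qquad \kappa_1 = -\Delta_1-\Delta_2, \qquad 4\eta_1 = -\mathcal{H}+3\Delta_1+4\Delta_2.\]
The formula then reads
\[[\Sb_\mu] = f_1-\tfrac12\eta_1-\kappa_1-\tfrac12\Delta_1 = \tfrac14(3\mathcal{H}-\Delta_1).\]
Now $\mathcal{H}^{11} = 620$ and $\Delta_1\mathcal{H}^{10} = \binom{10}{2}\cdot 12\cdot 3 = 1620$. We obtain $[\Sb_\mu]\cdot\mathcal{H}^{10} = 60$, the classical number of plane quartics with a triple point through ten general points.
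\end{Example}

\end{document}
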